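# Classification of conformastat electrovac universes with and without a cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static Einstein–Maxwell fields with conformally flat space sections, in any spacetime dimension $n+1\ge4$. No symmetry and no relation among the lapse, the conformal factor and the electric potential is assumed. For any cosmological constant $\Lambda$, we prove that one piece of non-degenerate horizon, however small, forces the solution to be of Reissner–Nordström–(anti-)de Sitter or Nariai–Bertotti–Robinson type. Conformally compact solutions without horizons carry no electric field. For $\Lambda=0$ we obtain the complete local classification in all dimensions, previously known in four.

## I. Introduction

The Majumdar–Papapetrou solutions [1] reduce the Einstein–Maxwell system to the Laplace equation. They belong to the class that Synge [2] named conformastat: static spacetimes with conformally flat space sections. It is natural to ask what this class contains when a cosmological constant is present. Posada and Batic [3] kept the Majumdar–Papapetrou form of the metric and obtained $\Delta U=2\Lambda U^3$ from the trace of the Einstein equation. Here we impose all the field equations and allow an arbitrary conformastat metric.

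The main difficulty is to decide whether the solution is *aligned*, meaning that the lapse $V$ and the electric potential $\phi$ satisfy $dV\wedge d\phi=0$. The question does not arise in vacuum, which was treated by Kobayashi and Lafontaine [4]. González and Vera [5] proved alignment in four spacetime dimensions with $\Lambda=0$, and so classified that case. The classification results we know in higher dimensions or with $\Lambda\neq0$ assume it. Andrade, Leandro and Lousa [6] take $\phi=\phi(V)$. Leandro and Lousa [7] and Lousa [8], who work under weaker curvature conditions, take the electric field parallel to $\nabla V$. Leandro, Menezes and Novais [9] take $V$, $\phi$ and the conformal factor to depend on a single function.

We derive alignment from the field equations. Section II sets up these equations and shows that the metric of [3] cannot satisfy them when $\Lambda\ne0$. Section III extends the theorem of González and Vera to all dimensions. Section IV proves alignment with $\Lambda$ when there is a non-degenerate horizon or the space is conformally compact. Section V lists the solutions and states the resulting classification.

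## II. Conformastat universes in any dimension

Let $(M,h)$ be connected and locally conformally flat, of dimension $n\ge3$. Put $m=n-2$, $N=n-1$ and $\lambda=2\Lambda/N$. The metric and the Maxwell field are
$$g=-V^2dt^2+h,\qquad \mathcal F=\sqrt{N/2m}\;d\phi\wedge dt,\tag{1}$$
where $V>0$ and $\phi$ need only exist locally. With $e=d\phi/V$, the Maxwell equations and $G_{\mu\nu}+\Lambda g_{\mu\nu}=2\mathcal F_{\mu\alpha}\mathcal F_\nu{}^\alpha-\frac12\mathcal F^2g_{\mu\nu}$ become
$$\mathrm{Ric}=\frac{\nabla^2V}{V}-\frac Nm\,e\otimes e+\Big(\lambda+\frac{|e|^2}{m}\Big)h,\tag{2}$$
$$\Delta V=(|e|^2-\lambda)V,\qquad \operatorname{div}e=0.\tag{3}$$
The Schouten tensor $P$ is defined by $\mathrm{Ric}=mP+(\operatorname{tr}P)h$. Equations (2) and (3) give
$$\nabla^2V=V\Big(mP+\frac Nm\,e\otimes e-(\operatorname{tr}P)h\Big),\qquad 2\operatorname{tr}P=\lambda+\frac{|e|^2}{m}.\tag{4}$$
Conformal flatness means that the Weyl tensor vanishes and that $P$ is a Codazzi tensor, that is, $\nabla P$ is totally symmetric.

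In a chart with $h=U^2dx^idx^i$, equations (3) and the second equation in (4) form an analytic elliptic system for $U,V,\phi$. Smooth solutions of such systems are analytic [10]. Hence a solution aligned on an open set is aligned everywhere.

For the rescaled metric $\hat h=V^{2/m}h$, the conformal transformation law gives
$$\widehat{\mathrm{Ric}}=mT+u\hat h,\qquad T=\frac N{m^2}\,\frac{dV^2-d\phi^2}{V^2},\qquad u=\frac{2\Lambda}{m}V^{-2/m}.\tag{5}$$
Its Schouten tensor, again a Codazzi tensor, is
$$\hat P=T-f\hat h,\qquad 2Nf=\operatorname{tr}_{\hat h}T-u.\tag{6}$$

The ansatz $UV=1$ of [3] makes $\hat h$ flat, so that $mT=-u\hat h$. Since $T$ has rank at most two, this forces $\Lambda=0$. Thus for $\Lambda\neq0$ no solution of the cubic equation of [3] satisfies the remaining Einstein equations. For aligned fields this obstruction appears in [9].

We now apply the standard analysis of Codazzi tensors [11]. Work where $T$ has constant nonzero rank and a kernel of dimension at least two. Choose an $\hat h$-orthonormal eigenframe, with $X_i$ belonging to the nonzero eigenvalues $a_i$ and $X_\alpha$ spanning the kernel. Let $\Gamma_{IJK}=\hat h(\hat\nabla_{X_I}X_J,X_K)$, where capital indices take all values. If $p_J$ are the eigenvalues of $\hat P$, then
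$$(\hat\nabla_I\hat P)_{JK}=\delta_{JK}X_Ip_J+(p_J-p_K)\Gamma_{IJK}.$$
Total symmetry yields
$$X_\alpha f=0,\qquad X_\alpha a_i=a_i\Gamma_{ii\alpha},\qquad a_i\Gamma_{\alpha\beta i}=\delta_{\alpha\beta}X_if.\tag{7}$$

Suppose that $n\ge4$ and $dV\wedge d\phi\ne0$. Then $a_1>0>a_2$, and total symmetry also gives
$$(a_1-a_2)\Gamma_{\alpha12}=a_2\Gamma_{12\alpha}=a_1\Gamma_{21\alpha}=:\tau_\alpha .$$
The $X_\alpha$ are tangent to the fibres of the map $(V,\phi)$, so $\mathcal L_{X_\alpha}T=0$. The components $ii$ and $12$ of this equation read
$$X_\alpha a_i=2a_i\Gamma_{ii\alpha},\qquad (a_1-a_2)\Gamma_{\alpha12}-a_2\Gamma_{12\alpha}-a_1\Gamma_{21\alpha}=0 .$$
Hence $\Gamma_{ii\alpha}=0$ and $\tau_\alpha=0$. The planes spanned by $X_1,X_2$ are therefore tangent to totally geodesic surfaces.

By (7) the fibres are umbilic, and their mean curvature vector $\sum_ia_i^{-1}(X_if)X_i$ depends only on the base point. So $\hat h$ is locally a warped product, which we write as
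$$\hat h=\chi^{-2}(\gamma+\sigma).\tag{8}$$
Here $\gamma,\chi,V,\phi$ live on a surface and $\sigma$ lives on the fibre. The product $\gamma+\sigma$ is conformally flat, so its factors have constant curvatures $-k$ and $k$. Consequently
$$\hat P=\tfrac k2(\sigma-\gamma)+\chi^{-1}\nabla^2\chi-\tfrac12|d\ln\chi|^2(\gamma+\sigma),$$
where derivatives and norms now refer to $\gamma$. Comparison with (6) gives
$$T=\chi^{-1}\nabla^2\chi-k\gamma,\qquad \operatorname{tr}_\gamma T=N\big(|d\ln\chi|^2-k\big)+u\chi^{-2}.\tag{9}$$
By (5), $T$ is also a Lorentzian metric on this surface, with constant curvature $-m^2/N$.

## III. Electrovac universes without $\Lambda$

We show that (9) is incompatible with this curvature when $u=0$. The integrability conditions will confine the unknowns to a compact set, and a maximum principle will then give a contradiction. The plan of first finding a symmetry and then excluding the symmetric case comes from Perjés [12] and [5].

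Let $\xi$ be a complex null vector with $\gamma(\xi,\bar\xi)=1$. Write $\partial,\bar\partial$ for the components of the covariant derivative along $\xi,\bar\xi$. On a quantity of spin weight $j$ one has $\bar\partial\partial-\partial\bar\partial=-jk$. Put
$$s=\partial\ln\chi,\quad x=|s|^2,\quad E=T(\xi,\xi),\quad F=T(\xi,\bar\xi),\quad c=1+m^2/N .$$
Since $T$ is Lorentzian, $J=|E|^2-F^2$ is positive. Equations (9) become
$$\partial s=E-s^2,\qquad \bar\partial s=F+k-x,\qquad F=N(x-k/2).\tag{10}$$
Differentiating the last equation, and applying the commutator to $s$, we get
$$\partial F=N\bar sE+(m-1)sF,\qquad \bar\partial E=m(\bar sE+sF).\tag{11}$$

Define $w$ and $\mu$, of spin weights 1 and 3, by
$$\partial J=2J\,[w+(m-1)s],\qquad \mu\bar E+Fw=\tfrac n2\bar sE.\tag{12}$$
With $A=2w+(m-2)s$, equations (11) and (12) give $\partial E=AE+2F\mu$. This formula and (11) show that the Levi-Civita connection of $T$ is $\nabla+B$, where
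$$B(\xi,\xi)=\tfrac12A\,\xi+\mu\bar\xi,\qquad B(\xi,\bar\xi)=\tfrac m2(\bar s\xi+s\bar\xi).$$
Its curvature must satisfy $R(\bar\xi,\xi)\xi=(1-c)(E\bar\xi-F\xi)$. The two components of this equation are
$$\begin{aligned}\bar\partial w&=cF+(\tfrac{m^2}4-1)x-|\mu|^2,\\ \bar\partial\mu&=(\tfrac n2-c)E-\tfrac m2sw-\mu\bar w+\bar s\mu .\end{aligned}\tag{13}$$

Set $C_1=\mu\bar w+\frac n2sw-cE$ and $C_2=|\mu|^2+cF-\frac{n^2}4x$. Applying $\bar\partial$ to the second equation in (12) gives $\bar EC_1+FC_2=0$. The same equation and its conjugate give $FC_1+EC_2=0$ algebraically. As $J\neq0$, both $C_1$ and $C_2$ vanish:
$$cE=\mu\bar w+\tfrac n2sw,\qquad |\mu|^2=\tfrac12Nck-\eta x,\qquad \eta:=Nc-\tfrac{n^2}4=\tfrac34m^2.\tag{14}$$

If $k\le0$, then $s\equiv0$ and so $E=0$, contradicting $J>0$. We may therefore rescale $\gamma$ so that $k=2$. With $y=x-1$ we have $F=Ny$ and
$$Q:=|\mu|^2=\tfrac{n^2}4-\eta y .$$
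Equations (10), (11) and (13) reduce to
$$\begin{aligned}\bar\partial s&=1+my, &\partial y&=\bar sE+(m-1)sy,\\ \bar\partial w&=-n+m(2m+1)y,\quad &\bar\partial\mu&=(\tfrac n2-2c)E+sw+\bar s\mu .\end{aligned}\tag{15}$$
Since $|E|>N|y|$, we have $\partial y\ne0$ wherever $s\ne0$. By (10), $s$ cannot vanish on an open set. Shrinking the domain, we may thus assume $y\ne0$ and $Q\ne0$.

From (12), (14) and (15),
$$\mu\,\partial\bar\mu=-\eta\bar sE-(2Q-\tfrac12nN)w+sQ .$$
Subtracting this from $\partial Q=-\eta\,\partial y$ gives
$$\frac{\partial\mu}{\mu}=A-\frac{n\zeta}{2Q},\qquad \zeta:=Nw+\tfrac n2(m-1)s.\tag{16}$$
It follows that $\bar\partial\mu/\mu=\bar\partial\ln Q-\bar A+n\bar\zeta/2Q$. By (15), the derivatives
$$\bar\partial A=-m-6+5m^2y,\qquad \bar\partial\zeta=-\tfrac n2(m+3)+\tfrac12m^2(5m+7)y$$
are real. The commutator $(\bar\partial\partial-\partial\bar\partial)\mu=-6\mu$ therefore takes the form
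$$\frac{|\partial Q+\frac n2\zeta|^2}{Q}+\eta\,\bar\partial\partial y+Q(2\bar\partial A+6)-n\bar\partial\zeta=\frac{n^2|\zeta|^2}{4Q}.\tag{17}$$

We evaluate the left side term by term. Equations (14)–(16) give
$$\partial Q+\tfrac n2\zeta=\mu(\partial\bar\mu+A\bar\mu)=\mu\bar W,\qquad W=\tfrac n2E-Nsw+(m-1)\bar s\mu ,$$
so the first term is $|W|^2$. In expanding it we eliminate $\mu\bar E$ by (12) and $\mu\bar w$ by (14). We also use their consequence $n\operatorname{Re}(sw\bar E)=c|E|^2+Ny|w|^2$. With
$$S=|E|^2+2(m-1)\operatorname{Re}(\bar s^2E)+(m-1)^2xy,$$
the three contributions to (17) are
$$\begin{aligned}|W|^2&=|\zeta|^2-\eta S,\\ \eta\,\bar\partial\partial y&=\eta S+\eta y\,(m^2+2m-1+2m^2y),\\ Q(2\bar\partial A+6)-n\bar\partial\zeta&=\eta y\,(4m+10-10m^2y).\end{aligned}$$
Adding them, and using $n^2/4-Q=\eta y\neq0$, we arrive at
$$|\zeta|^2=QG,\qquad G=(m+3)^2-8m^2y.\tag{18}$$

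When $\mu\neq0$, equation (18) forces $G\ge0$. Hence
$$-1\le y\le\frac{(m+3)^2}{8m^2},\qquad |\mu|^2\ge\frac{(m+2)^2}4-\frac{3(m+3)^2}{32}>0,$$
and $\zeta$ is bounded. Thus $(s,\mu,w)$ lies in a fixed compact set on which $\mu\ne0$.

These three quantities obey a closed system. Indeed, (14) expresses $E$ through them, and (10), (15) and (16) give all their first derivatives except $\partial w$. Applying $\partial$ to $c\bar E=\bar\mu w+\frac n2\bar s\bar w$ and using (11) gives $\bar\mu\,\partial w$. The system is analytic where $\mu\neq0$.

Regard the domain as part of the hyperbolic plane, and integrate this system along the geodesic rays from one of its points. We obtain an analytic extension to a star-shaped open set, on which all the identities above persist by analyticity. The values stay in the same compact set, so the extension covers the whole plane. In particular, $J$ has a finite positive supremum.

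Take a maximizing sequence of points and move them to a fixed origin by isometries. A subsequence of the values of $(s,\mu,w)$ at the origin converges. By smooth dependence on initial values, we obtain a limit solution for which $J$ has a positive maximum at the origin.

At this maximum, (12) and (15) give
$$w=-(m-1)s,\qquad 0\ge\tfrac12\bar\partial\partial\ln J=3(m^2y-1).$$
So $\zeta=-\frac12m(m-1)s$ and $m^2y\le1$. But then
$$|\zeta|^2\le\tfrac14(m-1)^2(m^2+1)<\tfrac14(m^2+4m+1)(m^2+6m+1)\le QG,$$
which contradicts (18). This proves alignment for $n\ge4$. The case $n=3$ is Theorem 2 of [5].

To summarize, *for $\Lambda=0$ every conformastat electrovac universe is aligned.*

## IV. Electrovac universes with $\Lambda$

Now let $\Lambda$ be arbitrary and $n\ge3$. We return to the metric $h$. Differentiate the first equation in (4) and antisymmetrize. The Ricci identity, the vanishing of the Weyl tensor and the Codazzi property give, for every vector $Z$,
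$$N\,dV\wedge P(\cdot,Z)-\frac NmV\,e\wedge(\nabla_{\cdot}\,e)(Z)=\big[d(V\operatorname{tr}P)-P(\nabla V,\cdot)\big]\wedge Z^\flat.\tag{19}$$

Consider a foliation by hypersurfaces with unit normal $\nu$, second fundamental form $K=(\nabla\nu)^\top$ and intrinsic derivative $D$. The symbol $\top$ denotes the tangential part, and $\omega=P(\nu,\cdot)^\top$. We write $\simeq$ for equality up to a multiple of the induced metric. For tangent vectors $Y,Z$, equation (19) evaluated on $(\nu,Y)$ gives
$$m\big[\nu(V)P(Y,Z)-Y(V)\omega(Z)\big]\simeq V\big[e(\nu)(\nabla_Ye)(Z)-e(Y)(\nabla_\nu e)(Z)\big],\tag{20}$$
where $(\nabla e)^\top=De^\top+e(\nu)K$. The Codazzi property gives
$$(\nabla_\nu P)(Y,Z)=(D_Y\omega)(Z)-P(KY,Z)+P(\nu,\nu)K(Y,Z).\tag{21}$$
These equations determine the trace-free part of $P^\top$ in two different ways. We compare them first at a horizon and then at infinity.

### A. Horizons

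By a *non-degenerate horizon* we mean a connected piece of boundary $H$ to which $h,V,e$ extend smoothly, with $V=0$ and $dV\neq0$ on $H$. It need not be compact or complete. By (4), $\nabla^2V=0$ on $H$. Hence $H$ is totally geodesic and $|dV|$ is constant on it. We rescale $t$ to make this constant 1. Since $d\phi=Ve$, we may take $\phi=0$ on $H$.

Use Gaussian coordinates $h=dr^2+\sigma_r$, with $\nu=\partial_r$ and $K=\frac12\sigma_r'$. Equations (2) and (3) contain
$$\begin{aligned}K'+\frac{V'}VK&=\mathrm{Ric}_{\sigma_r}+2K^2-(\operatorname{tr}K)K-\frac{D^2V}V\\&\quad+\frac Nm\,e^\top\!\otimes e^\top-\Big(\lambda+\frac{|e|^2}m\Big)\sigma_r,\\ V''+(\operatorname{tr}K)V'&=(|e|^2-\lambda)V-\Delta_{\sigma_r}V,\\ e(\nu)'+(\operatorname{tr}K)e(\nu)&=-\operatorname{div}_{\sigma_r}e^\top .\end{aligned}\tag{22}$$
Let $\sigma_j,v_j,e_j$ be the Taylor coefficients in $r$ of $\sigma_r$, $V/r$ and $e(\nu)=\phi'/V$. For $j\ge1$, the three equations determine in turn $\frac12j^2\sigma_j$, $j(j+1)v_j$ and $je_j$ from the preceding coefficients. So the pair $(\sigma_0,e_0)$ fixes all three series. They are even, because (22) is invariant under $(r,V)\mapsto(-r,-V)$. In particular,
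$$V=r+O(r^3),\qquad K=O(r),\qquad e^\top=\tfrac r2\,de_0+O(r^3).$$

Equation (20) now gives $P^\top\simeq O(r^2)$. The tangential part of (4) has left side $D^2V+V'K$, so it gives $K\simeq O(r^3)$. Inserting this in (20), we find
$$mP^\top\simeq r^2\big(\tfrac12e_0D^2e_0-\tfrac14\,de_0\otimes de_0\big)+O(r^3).\tag{23}$$

On $H$ we thus have $P^\top=p\,\sigma_0$ for some function $p$. Since $H$ is totally geodesic, $\omega$ vanishes there and $p\sigma_0$ is a Codazzi tensor on $H$. As $\dim H\ge2$, $p$ is constant. By the Gauss equation, $\sigma_0$ has constant curvature $2p$.

At $r=0$, the Codazzi property and (4) also give
$$(\nabla_\nu\omega)(Y)=Y\big(P(\nu,\nu)\big)=Y(\operatorname{tr}P)=e_0Y(e_0)/m .$$
Hence $m\omega=r\,e_0\,de_0+O(r^2)$, and (21) becomes $m\nabla_\nu P^\top\simeq rD(e_0\,de_0)+O(r^2)$. Integration in $r$ yields
$$mP^\top\simeq r^2\big(\tfrac12e_0D^2e_0+\tfrac12\,de_0\otimes de_0\big)+O(r^3).\tag{24}$$
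The second derivatives cancel between (23) and (24), leaving $de_0\otimes de_0\simeq0$. A tensor of rank at most one cannot be a nonzero multiple of $\sigma_0$. Therefore $e_0$ is constant.

The data $(\sigma_0,e_0)$ are thus a metric of constant curvature and a constant. By induction in (22), every $\sigma_j$ is a constant multiple of $\sigma_0$, and every $v_j$ and $e_j$ is constant. The Taylor series of $V$ and $\phi$ depend only on $r$.

To see that these series represent the solution we use a Wick rotation, as Chruściel did in vacuum [13]. Let $\vartheta$ be an angle of period $2\pi$. Because the series are even, the metric $V^2d\vartheta^2+h$ and the one-form $\phi\,d\vartheta$ are smooth in the coordinates $(r\cos\vartheta,r\sin\vartheta)$. They solve the Riemannian Einstein–Maxwell equations in Lorenz gauge, with the sign of the stress tensor reversed. In harmonic coordinates this is an analytic elliptic system, so both are analytic [10]. The Killing field $\partial_\vartheta$, its zero set $H$ and the normal exponential map of $H$ are then analytic too. Hence $V=V(r)$ and $\phi=\phi(r)$ near $H$, and alignment spreads to all of $M$.

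To summarize, *for any $\Lambda$, a conformastat electrovac universe with a non-degenerate horizon is aligned.*

### B. Anti-de Sitter infinity

We call the solution *conformally compact* if three conditions hold:

- $M$ is the interior of a compact manifold with nonempty boundary.
- $z=1/V$ is a smooth defining function of that boundary.
- $z^2h$ extends to a smooth metric, and $d\phi$ extends smoothly.

Then (3) gives $|dz|^2_{z^2h}=-\lambda/n$ on the boundary. So $\Lambda<0$, and we choose units with $\lambda=-n$.

Take the level sets of $V$, with $\nu=\nabla V/|\nabla V|$, and measure tensors in $h$-orthonormal frames. Then
$$e=O(z^2),\qquad K=h^\top+O(z),\qquad P=-\tfrac12h+O(z).$$
The derivative $D$ raises the order in $z$ by one. On a tensor of order $z^j$, $\nabla_\nu$ acts as multiplication by $-j$, up to $O(z^{j+1})$.

Let $\Pi$ be the trace-free part of $P^\top$. Equation (20) gives
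$$m\Pi\simeq2\,e^\top\!\otimes e^\top+O(z^5).$$
Equation (4) then gives $K\simeq O(z^4)$, and (19) evaluated on three tangent vectors gives $\omega=O(z^4)$. The trace-free part of (21) therefore reads $-4\Pi=-\Pi+O(z^5)$. Hence $\Pi=O(z^5)$ and $e^\top=o(z^2)$. This says that $\phi$ is locally constant on the boundary.

Next we show that the boundary of the universal cover is connected, by the usual argument for topological censorship [14]. Otherwise, by compactness of the quotient, there is a shortest geodesic of $z^2h$ joining distinct boundary components. Let $\ell$ be its arc length. Put $\theta=\operatorname{tr}K/V$, where $K$ is now the second fundamental form in $h$ of the $z^2h$-equidistants from the initial component. Equations (2) and (3) give
$$\frac{d\theta}{d\ell}=-|K|^2-\frac Nm|e^\top|^2\le-\frac{V^2\theta^2}{N}.$$
Near the starting point $\theta<0$, while $\int V^2d\ell$ diverges at the far end. So $\theta$ reaches $-\infty$ at an interior point. This is a focal point, which contradicts minimality.

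The potential on the universal cover is therefore constant on the whole boundary. Deck transformations shift it by constants and preserve the boundary, so it descends to $M$. The maximum principle for $\operatorname{div}(V^{-1}d\phi)=0$ makes it constant.

To summarize, *a conformally compact conformastat electrovac universe has no electric field.* In particular it is aligned.

## V. Solutions

It remains to list the aligned solutions. This step is standard (compare [5, 9]), and we include it for completeness.

Suppose first that $T\equiv0$. The Codazzi property of (6) makes $u$ constant. If $\Lambda\ne0$, then $V$ and $\phi$ are constant, which contradicts (3). So $\Lambda=0$, $\hat h$ is flat and $d\phi=\pm dV$. The Maxwell equation gives the Majumdar–Papapetrou class,
$$g=-U^{-2}dt^2+U^{2/m}dx^idx^i,\qquad \phi=\pm U^{-1},\qquad U_{,kk}=0.\tag{25}$$

Otherwise $T$ has rank one on a dense open set. There $V$ and $\phi$ have common level sets. By (7), $f$ is constant on them, and so is $a_1=2Nf+u$. Equations (7) then say that the level sets are umbilic, with constant mean curvature and geodesic normals. Hence
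$$h=dr^2+\rho(r)^2\sigma_\kappa,\qquad V=V(r),\qquad \phi=\phi(r).$$
By conformal flatness, $\sigma_\kappa$ has constant curvature $\kappa$. The Maxwell equation gives $e\propto\rho^{-N}dr$. The $rr$ component of (2), combined with (3), gives $(\rho'/V)'=0$.

If $\rho'\neq0$, we normalize $V=\rho'$ and write $e=-mq\rho^{-N}dr$. The tangential part of (2) becomes
$$\frac{d}{d\rho}(\rho^mV^2)=m\kappa\rho^{m-1}-\lambda\rho^{m+1}-mq^2\rho^{-m-1}.$$
This integrates to the Reissner–Nordström–(anti-)de Sitter family,
$$\begin{gathered}g=-V^2dt^2+V^{-2}d\rho^2+\rho^2\sigma_\kappa,\qquad \phi=q\rho^{-m},\\ V^2=\kappa-\frac{2M_0}{\rho^m}+\frac{q^2}{\rho^{2m}}-\frac{2\Lambda\rho^2}{n(n-1)}.\end{gathered}\tag{26}$$

If $\rho'=0$, we set $\rho=1$ and obtain the products of Nariai–Bertotti–Robinson type,
$$\begin{gathered}g=-V(r)^2dt^2+dr^2+\sigma_\kappa,\qquad e=q\,dr,\\ V''=(q^2-\lambda)V,\qquad m\kappa=\lambda+q^2/m.\end{gathered}\tag{27}$$

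Combining this list with Sections III and IV gives our main result.

**Theorem.** *Let (1) be a connected conformastat solution of the Einstein–Maxwell equations in spacetime dimension $n+1\ge4$. The following statements hold near every point of a dense open set, up to a rescaling of $t$ and an additive constant in $\phi$.*

1. *If $\Lambda\ne0$ and there is a non-degenerate horizon, the solution is (26) or (27).*
2. *If the solution is conformally compact, it is (26) with $q=0$.*
3. *If $\Lambda=0$, the solution is (25), (26) or (27), with no further hypothesis.*

In the second case (27) is excluded because its Schouten tensor has constant eigenvalues that are not all equal, whereas $P\to-\frac12h$ at infinity.

## VI. Conclusions

We have shown that the alignment assumed in [6–9] follows from the field equations when space is conformally flat and one of three conditions holds: there is a non-degenerate horizon, the space is conformally compact, or $\Lambda=0$.

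The horizon condition is local, so it covers the de Sitter setting that motivated [3]. A connected conformastat electrovac region that reaches any piece of a non-degenerate cosmological horizon is given by (26) or (27), whatever bodies or black holes it surrounds. Such a region cannot be a static multi-centre analogue of the Majumdar–Papapetrou solutions, although time-dependent analogues exist [15]. Conformal flatness is essential here. Without it there are static systems of many black holes for $\Lambda>0$ [16], and infinite-dimensional families of regular static Einstein–Maxwell solutions for $\Lambda<0$ [17].

We have not settled the purely local problem for $\Lambda\neq0$, which includes solutions whose only horizons are degenerate. For $n\ge4$, Section II shows that any non-aligned solution must locally have the form (8), with fields depending on two variables only. Whether such solutions exist remains open.
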